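\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\title{Rigidity of the multi-cluster complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\lk}{Link}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rr}{\mathsf{r}}

\begin{document}

\maketitle

\begin{abstract}
We determine the shortest words that still contain a reduced word for the longest element of a finite Coxeter group after any $k$ letters are deleted: they are the words that define the multi-cluster complex. We deduce that no other word gives an isomorphic subword complex, which settles a conjecture of Ceballos, Labb\'e, and Stump. We also obtain the automorphism group of the multi-cluster complex.
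\end{abstract}

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system of rank $n$, with longest element $w_0$ of length $N$. To a word $Q$ in $S$ and an element $\pi\in W$, Knutson and Miller~\cite{KM} attach the {\it subword complex} $\Delta(Q,\pi)$. Its faces are the sets of positions of $Q$ whose complement contains a reduced word for $\pi$.

Ceballos, Labb\'e, and Stump~\cite{CLS} singled out the {\it multi-cluster complex}
\[
    \Delta^k(W)=\Delta\big(c^k w_0(c),\,w_0\big),
\]
where $c$ is a Coxeter word (it contains each element of $S$ once) and $w_0(c)$ is the $c$-sorting word of $w_0$. For $k=1$ this is the cluster complex of Fomin--Zelevinsky and Reading~\cite{FZ,Reading}. In type $A_n$ it is the complex of $k$-triangulations of an $(n+1+2k)$-gon. Up to commutations, the words $c^kw_0(c)$ are described by an alternation condition called the {\it strong intervening neighbors property}, or SIN-property (see Section~\ref{sec:review}).

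In~\cite[Conjecture~9.7]{CLS}, it is conjectured that $\Delta(Q,\pi)$ is isomorphic to a multi-cluster complex if and only if $Q$ has the SIN-property and $\pi=w_0$. The approach suggested there is to compare numbers of facets, and it is carried out for dihedral groups by means of cyclic polytopes. Our main result settles the conjecture for all finite Coxeter groups. We write $Q\equiv Q'$ when two words differ by exchanges of consecutive commuting letters.

\begin{theo} \label{theo:main}
Let $k\geq 1$, let $Q$ be a word in $S$, and let $\pi\in W$.
\begin{itemize}
    \item[(i)] We have $\Delta(Q,\pi)\simeq\Delta^k(W)$ if and only if $\pi=w_0$ and $Q\equiv c^kw_0(c)$ for some Coxeter word $c$.
    \item[(ii)] Suppose that $\Delta(Q,\pi)\simeq\Delta^k(W')$ for some finite irreducible Coxeter group $W'$. If every element of $S$ occurs in $Q$ and every position of $Q$ is a vertex, then $W$ and $W'$ have the same Coxeter graph, so that (i) applies.
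\end{itemize}
\end{theo}

Part (i) is the conjecture for a fixed group $W$. If the type of the multi-cluster complex is allowed to vary, the conjecture has degenerate counterexamples (see Section~\ref{sec:final}), and part (ii) is a corrected statement.

The invariant we use is neighborliness rather than the number of facets. Say that $Q$ is {\it $k$-robust} if, whenever at most $k$ of its letters are deleted, what remains contains a reduced word for $w_0$.

\begin{theo} \label{theo:robust}
Let $k\geq1$. A $k$-robust word has length at least $N+kn$. The $k$-robust words of length $N+kn$ are exactly the words $Q\equiv c^kw_0(c)$, where $c$ is a Coxeter word.
\end{theo}

The inequality is the easy half of this statement, and the work lies in the case of equality. Taking $k=1$ proves a conjecture of Jahn, L\"owe, and Stump~\cite[Section~2]{JLS}: if $\Delta(Q,w_0)$ is root-independent and every position is a vertex, then $Q\equiv c\,w_0(c)$. Indeed, root-independence forces $Q$ to have length at most $N+n$.

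Applied to links, Theorem~\ref{theo:robust} also controls the isomorphisms themselves.

\begin{theo} \label{theo:aut}
Let $W$ be irreducible of rank $n\geq2$, with Coxeter number $h$, and suppose that its Coxeter graph has $\omega$ automorphisms. For every $k\geq1$, the automorphism group of $\Delta^k(W)$ is the group $G$ of Section~\ref{sec:aut}, built from rotations, reversal, and diagram automorphisms. In particular,
\[
    \big|\aut(\Delta^k(W))\big|=(h+2k)\,\omega.
\]
\end{theo}

This is new for $k\geq2$. For $k=1$ the order of the group is known, and we quote it from Josuat-Verg\`es~\cite{JV}; see also~\cite{ASS,CZ} for crystallographic types.

The plan of the article is the following:
\begin{itemize}
    \item Section~\ref{sec:review} collects the known facts that we use, and Section~\ref{sec:reducible} reduces Theorem~\ref{theo:robust} to irreducible groups.
    \item Theorem~\ref{theo:robust} is proved in Sections~\ref{sec:bound}, \ref{sec:rotation}, and \ref{sec:balanced}.
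    \item Theorems~\ref{theo:main} and~\ref{theo:aut} are deduced from it in Sections~\ref{sec:iso} and~\ref{sec:aut}, respectively.
\end{itemize}
Section~\ref{sec:final} discusses the hypotheses and some remaining questions.

\section{Review of subword complexes}
\label{sec:review}

Let $\Phi=\Phi_+\uplus\Phi_-$ be the root system of $W$, with all roots of length $1$. The simple roots are $\alpha_s$ ($s\in S$), the reflection in a root $\beta$ is $t_\beta$, and $m_{st}$ is the order of $st$. We call $s$ and $t$ {\it neighbors} if $m_{st}\geq3$. The map $\psi(s)=w_0sw_0$ is an automorphism of the Coxeter graph with $\psi^2=1$, and $w_0(\alpha_{\psi(s)})=-\alpha_s$. We apply $\psi$ to words letter by letter, and put
\[
    Q^\infty=Q\,\psi(Q)\,Q\,\psi(Q)\cdots.
\]

\subsection{Demazure product and rotation}

Let $Q=q_1\cdots q_r$. Put $u_0=1$, and let $u_i$ be the longer of $u_{i-1}$ and $u_{i-1}q_i$. The {\it Demazure product} of $Q$ is $\delta(Q)=u_r$. By~\cite[Section~3]{KM}, the word $Q$ contains a reduced word for $\pi$ if and only if $\delta(Q)\geq\pi$ in Bruhat order. In that case $\Delta(Q,\pi)$ is a sphere if $\delta(Q)=\pi$, and a ball otherwise. Its facets have $r-\ell(\pi)$ elements, and the link of a face $F$ is $\lk(F)=\Delta(Q\setminus F,\pi)$. We abbreviate $\Delta(Q,w_0)$ to $\Delta(Q)$.

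The {\it rotation} of $Q$ is the word $\rho Q=q_2\cdots q_r\,\psi(q_1)$. A word $sX$ is a reduced word for $w_0$ if and only if $X\psi(s)$ is one. So $\Delta(\rho Q)=\Delta(Q)$, once the last position of $\rho Q$ is identified with the first position of $Q$. Commutations also leave the complex unchanged~\cite[Section~3]{CLS}. In particular, both operations preserve $k$-robustness.

\subsection{Root functions}
\label{sec:rootfunction}

Suppose that $\delta(Q)=\pi$. The {\it root function} of a facet $I$ of $\Delta(Q,\pi)$ is
\[
    \rr_I(p)=\Big(\prod_{x<p,\ x\notin I}q_x\Big)(\alpha_{q_p}),
\]
where the product is taken from left to right. On the complement of $I$, its values are distinct positive roots. It is not affected by commutations.

\begin{lemm}[{\cite[Section~3.1]{CLS}}] \label{lemm:flip}
Let $i\in I$. There is a unique $j\notin I$ with $\rr_I(j)=\pm\rr_I(i)$, and the {\it flip} $J=(I\setminus\{i\})\cup\{j\}$ is the only other facet containing $I\setminus\{i\}$. We have $\rr_J(p)=t_{\rr_I(i)}(\rr_I(p))$ if $\min(i,j)<p\leq\max(i,j)$, and $\rr_J(p)=\rr_I(p)$ otherwise.
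\end{lemm}

\subsection{The multi-cluster complex}

The sorting word $w_0(c)$ is the lexicographically first subword of $ccc\cdots$ that is a reduced word for $w_0$. Up to isomorphism, $\Delta^k(W)$ does not depend on $c$~\cite[Theorem~2.6]{CLS}. A word $Q$ has the {\it SIN-property} if $\delta(Q)=w_0$ and any two neighbors alternate in $Q\psi(Q)$.

\begin{theo}[{\cite[Theorem~2.7]{CLS}}] \label{theo:sin}
Let $W$ be irreducible. A word $Q$ has the SIN-property if and only if $Q\equiv c^kw_0(c)$ for some Coxeter word $c$ and some $k\geq0$.
\end{theo}

For $k=1$, the first $n$ positions of $c\,w_0(c)$ correspond to the negative simple roots of the cluster complex~\cite[Theorem~2.2]{CLS}. The standard parabolic property of that complex reads as follows.

\begin{lemm}[\cite{FZ,Reading}] \label{lemm:parabolic}
Let $J\subset S$, and let $F$ be the set of positions of the letters of $S\setminus J$ in the prefix $c$ of $c\,w_0(c)$. Then $\lk(F)\simeq\Delta^1(\langle J\rangle)$. For $J=\{s,t\}$, this link is an $(m_{st}+2)$-gon.
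\end{lemm}

The next observation is also from~\cite[Section~9]{CLS}. We include the short argument.

\begin{lemm} \label{lemm:multirobust}
The word $c^kw_0(c)$ is $k$-robust.
\end{lemm}

\begin{proof}
Since $w_0$ is $c$-sortable~\cite{Reading}, this word is a concatenation $B_1B_2\cdots$ of subwords of $c$, where each block contains the next one and $B_{k+1}B_{k+2}\cdots=w_0(c)$. Given at most $k$ letters, discard $k$ blocks that include all of them. The $i$th remaining block has index at most $k+i$, so it contains $B_{k+i}$.
\end{proof}

\section{The reducible case}
\label{sec:reducible}

From now on $k\geq1$.

\begin{defi}
A word is {\it $k$-tight} if it is $k$-robust and has length $N+kn$.
\end{defi}

\begin{prop} \label{prop:reducible}
If Theorem~\ref{theo:robust} holds for the irreducible factors of $W$, then it holds for $W$.
\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_d$ be the restrictions of $Q$ to the generators of the factors, so that $Q\equiv Q_1\cdots Q_d$. The reduced words for $w_0$ are the shuffles of reduced words for the longest elements of the factors. Hence $Q$ is $k$-robust if and only if each $Q_i$ is. Since $N$ and $n$ are additive, the bound follows, and $Q$ is $k$-tight if and only if each $Q_i$ is. Finally, the restriction of $c^kw_0(c)$ to a factor is the analogous word of that factor, for the restriction of $c$.
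\end{proof}

\section{The lower bound}
\label{sec:bound}

Let $Q=q_1\cdots q_r$ satisfy $\delta(Q)=w_0$, and recall that $u_i=\delta(q_1\cdots q_i)$.

\begin{defi}
The {\it label} of position $i$ is the root $\beta_i=u_{i-1}(\alpha_{q_i})$. The position is {\it active} if $\beta_i\in\Phi_+$, that is, if $u_i=u_{i-1}q_i$. Otherwise it is {\it idle}.
\end{defi}

The active positions spell a reduced word for $w_0$, so each positive root occurs exactly once as a label. (The idle positions form one of the two greedy facets of Pilaud and Stump~\cite{PS}, and the labels are its root function.)

\begin{prop} \label{prop:bound}
If $Q$ is $k$-robust, then for each $s\in S$ at least $k$ positions have label $-\alpha_s$. Hence $r\geq N+kn$. If $Q$ is $k$-tight, the labels of its idle positions are exactly $k$ copies of each $-\alpha_s$.
\end{prop}

\begin{lemm} \label{lemm:coset}
Fix $s\in S$, and delete from $q_1\cdots q_i$ all positions with label $\pm\alpha_s$. The Demazure product of the remaining word is the shorter of $u_i$ and $su_i$.
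\end{lemm}

\begin{proof}
Let $v_i$ be this shorter element. Among $u_i$ and $su_i$, it is characterized by $v_i^{-1}(\alpha_s)\in\Phi_+$. We use induction on $i$. If $\beta_i=\pm\alpha_s$, then $u_{i-1}q_i=su_{i-1}$, so $v_i=v_{i-1}$ as required.

Otherwise, the root $v_{i-1}(\alpha_{q_i})$ equals $\beta_i$ or $s(\beta_i)$. So it differs from $\pm\alpha_s$ and has the same sign as $\beta_i$.
\begin{itemize}
    \item If it is negative, then $v_{i-1}q_i$ is shorter than $v_{i-1}$. Also $u_i=u_{i-1}$, so $v_i=v_{i-1}$.
    \item If it is positive, then $v_{i-1}q_i$ is longer than $v_{i-1}$ and lies in $\{u_i,su_i\}$. The positive root $v_{i-1}^{-1}(\alpha_s)$ is not $\alpha_{q_i}$, so $q_i$ keeps it positive. Thus $v_i=v_{i-1}q_i$.
\end{itemize}
In both cases $v_i$ is the longer of $v_{i-1}$ and $v_{i-1}q_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
By the lemma, deleting the positions with label $\pm\alpha_s$ leaves a word with Demazure product $sw_0\neq w_0$. So there are at least $k+1$ such positions, and only one of them has label $\alpha_s$. The other claims follow, as there are $r-N$ idle positions.
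\end{proof}

\section{Rotation of tight words}
\label{sec:rotation}

Proposition~\ref{prop:bound} applies to every rotation of a tight word, and we now compare these constraints. Write $X|_{st}$ for the subword of $X$ formed by the letters $s$ and $t$.

\begin{prop} \label{prop:periodic}
Let $Q$ be $k$-tight, and let $R$ be the reduced word for $w_0$ formed by its active positions. For any neighbors $s$ and $t$, we have $Q^\infty|_{st}=R^\infty|_{st}$, and the letters $s$ and $t$ occur equally often in $R\psi(R)$.
\end{prop}

In the next lemma, the positions of $\rho Q$ are numbered $2,\dots,r+1$.

\begin{lemm} \label{lemm:queue}
Let $Q$ be $k$-tight with first letter $s$, and let $p$ be its first position with label $-\alpha_s$.
\begin{itemize}
    \item[(a)] If $t$ is a neighbor of $s$, no position before $p$ has label $-\alpha_t$.
    \item[(b)] The words $Q$ and $\rho Q$ have the same idle positions with the same labels, except that $p$ is replaced by $r+1$, again with label $-\alpha_s$.
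\end{itemize}
\end{lemm}

\begin{proof}
Position $1$ has label $\alpha_s$, and no other position before $p$ has label $\pm\alpha_s$. For $i\geq1$ the element $su_i$ is shorter than $u_i$. So Lemma~\ref{lemm:coset} gives $\delta(q_2\cdots q_i)=su_i$ for $1\leq i<p$, and the label of position $i$ in $\rho Q$ is $s(\beta_i)$ for $2\leq i\leq p$. In particular $p$ becomes active, and
\[
    \delta(q_2\cdots q_p)=su_{p-1}q_p=u_{p-1}=u_p.
\]
The labels of $p+1,\dots,r$ are therefore unchanged, and the label of $r+1$ is $w_0(\alpha_{\psi(s)})=-\alpha_s$.

For $2\leq i<p$, the roots $\beta_i$ and $s(\beta_i)$ have the same sign. Suppose that they are negative. Both $Q$ and $\rho Q$ are $k$-tight, so by Proposition~\ref{prop:bound} we have $\beta_i=-\alpha_t$ for some $t\neq s$ such that $s(\alpha_t)$ is a simple root. This forces $m_{st}=2$ and $s(\beta_i)=\beta_i$, which proves both claims.
\end{proof}

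\begin{lemm} \label{lemm:last}
The idle positions of a $k$-tight word are the last $k$ occurrences of each letter.
\end{lemm}

\begin{proof}
Rotate $Q$ repeatedly. By Lemma~\ref{lemm:queue}(b), the $k$ positions with label $-\alpha_s$ behave as a queue. Each time a letter $\psi(s)$ is appended, its position joins the queue and the leftmost member leaves. By robustness, $s$ occurs more than $k$ times in $Q$. So after $r$ rotations, the queue consists of the last $k$ occurrences of $\psi(s)$. This proves the lemma for $\rho^rQ=\psi(Q)$, and every $k$-tight word is of this form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Write $Q^\infty=q_1q_2\cdots$, so that $\rho^jQ$ begins with $q_{j+1}$. Let $C_j$ be the word of length $2k$ in $\{s,t\}$ that records, from left to right, the labels $-\alpha_s$ and $-\alpha_t$ of $\rho^jQ$. By Lemma~\ref{lemm:queue}:
\begin{itemize}
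    \item if $q_{j+1}\notin\{s,t\}$, then $C_{j+1}=C_j$;
    \item otherwise $q_{j+1}$ is the first letter of $C_j$, and $C_{j+1}$ is obtained by moving it to the end.
\end{itemize}
It follows that
\begin{equation} \label{eq:periodic}
    Q^\infty|_{st}=C_0C_0C_0\cdots.
\end{equation}

The prefix $Q|_{st}$ of this word has more than $2k$ letters. Its last $2k$ letters form a cyclic shift $C$ of $C_0$, so they are the last $k$ occurrences of $s$ and of $t$. Lemma~\ref{lemm:last} gives $Q|_{st}=R|_{st}\,C$. By~\eqref{eq:periodic}, what follows this prefix is $\psi(Q)^\infty|_{st}=CCC\cdots$. Hence
\[
    Q^\infty|_{st}=R|_{st}\cdot\psi(Q)^\infty|_{st}.
\]
The same identity holds for the $k$-tight word $\psi(Q)$, whose active subword is $\psi(R)$. Using the two identities in turn gives $Q^\infty|_{st}=R^\infty|_{st}$. By~\eqref{eq:periodic}, the letters $s$ and $t$ have the same density in this periodic word, which proves the last claim.
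\end{proof}

\section{Balanced reduced words}
\label{sec:balanced}

\begin{prop} \label{prop:balanced}
Let $W$ be irreducible, and let $R$ be a reduced word for $w_0$. If any two neighbors occur equally often in $R\psi(R)$, then any two neighbors alternate in $R^\infty$.
\end{prop}

Extend $R=r_1\cdots r_N$ to a sequence $(r_i)_{i\in\ZZ}$ by $r_{i+N}=\psi(r_i)$. Define $x_i\in W$ by $x_0=1$ and $x_i=x_{i-1}r_i$, and put $\gamma_i=x_{i-1}(\alpha_{r_i})$. The last item of the next lemma is the usual mesh relation.

\begin{lemm} \label{lemm:mesh}
The following hold.
\begin{itemize}
    \item[(a)] Any $N$ consecutive terms of $(r_i)$ include every element of $S$.
    \item[(b)] If $\gamma_j=-\gamma_i$, then $j-i$ is an odd multiple of $N$, so that $r_j=\psi(r_i)$.
    \item[(c)] If $i<j$ are consecutive occurrences of $s$, then
    $\displaystyle\gamma_i+\gamma_j=\sum_{i<l<j}2\cos(\pi/m_{sr_l})\,\gamma_l$.
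\end{itemize}
\end{lemm}

\begin{proof}
We have $x_{i+N}=x_iw_0$. So any $N$ consecutive terms have product $w_0$, which gives (a). It also follows that $\gamma_{i+N}=-\gamma_i$. Since $\gamma_1,\dots,\gamma_N$ are distinct positive roots, we get (b). For (c), we have $x_l(\alpha_s)-x_{l-1}(\alpha_s)=2\cos(\pi/m_{sr_l})\gamma_l$ when $i<l<j$. Add these equations, and use $x_i(\alpha_s)=-\gamma_i$ and $x_{j-1}(\alpha_s)=\gamma_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
By the classification, the Coxeter graph is a tree with a vertex $z$ such that every other vertex has at most two neighbors, and every edge with $m_{st}\geq4$ contains $z$. So each edge lies on a path $s_1,\dots,s_m,s_{m+1}=z$, where $s_1$ is a leaf and $m_{s_ds_{d+1}}=3$ for $d<m$. We show that $s_e$ and $s_{e+1}$ alternate in $(r_i)$, by induction on $e\in\{1,\dots,m\}$.

Suppose that they do not. As they occur equally often in a period, there are consecutive occurrences $i<j$ of $s_e$ with no $s_{e+1}$ between them.

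If $e=1$, then (c) gives $\gamma_j=-\gamma_i$. So $j-i\geq N$ by (b), and this contradicts (a).

Let $e\geq2$. By the induction hypothesis, for $d\leq e$ we can list the occurrences of $s_d$ increasingly as $p(d,a)$, with $a\in\ZZ$, in such a way that
\[
    p(d,a)<p(d+1,a)<p(d,a+1)\qquad\text{for }d<e.
\]
Write $\gamma(d,a)=\gamma_{p(d,a)}$ and $\gamma(0,a)=0$. For $1\leq d<e$, relation (c) reads
\[
    \gamma(d,a)+\gamma(d,a+1)=\gamma(d+1,a)+\gamma(d-1,a+1).
\]
By induction on $d$, this gives
\begin{equation} \label{eq:sum}
    \gamma(d,a)=\gamma(1,a)+\gamma(1,a+1)+\dots+\gamma(1,a+d-1)\qquad\text{for }d\leq e.
\end{equation}
Now choose $a$ with $i=p(e,a)$. Since no $s_{e+1}$ lies between $i$ and $j$, relation (c) gives $\gamma(e,a)+\gamma(e,a+1)=\gamma(e-1,a+1)$. By~\eqref{eq:sum}, this says that $\gamma(1,a+e)=-\gamma(e,a)$. Then $s_1=\psi(s_e)$ by (b). This is impossible, because $\psi$ is a graph automorphism, $s_1$ has one neighbor, and $s_e$ has two.
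\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:robust}]
By Proposition~\ref{prop:reducible} we may assume that $W$ is irreducible. The bound is in Proposition~\ref{prop:bound}, and the words $Q\equiv c^kw_0(c)$ are $k$-tight by Lemma~\ref{lemm:multirobust}. Conversely, Propositions~\ref{prop:periodic} and~\ref{prop:balanced} show that
\begin{equation} \label{eq:alternate}
    \text{if $Q$ is $k$-tight, then any two neighbors alternate in $Q^\infty$.}
\end{equation}
So a $k$-tight word $Q$ has the SIN-property. Theorem~\ref{theo:sin} gives $Q\equiv c^{k'}w_0(c)$ for some $k'$, and comparing lengths gives $k'=k$.
\end{proof}

\section{Isomorphisms with subword complexes}
\label{sec:iso}

\subsection{A fixed Coxeter group}

\begin{proof}[Proof of Theorem~\ref{theo:main}(i)]
The condition is sufficient by Section~\ref{sec:review}. Conversely, suppose that $\Delta(Q,\pi)\simeq\Delta^k(W)$. The facets have $kn$ elements, so $Q$ has length $\ell(\pi)+kn\leq N+kn$. By Lemma~\ref{lemm:multirobust}, the complex has $N+kn$ vertices, and any $k$ of them form a face. It follows that $\pi=w_0$, that every position is a vertex, and that $Q$ is $k$-tight. Now apply Theorem~\ref{theo:robust}.
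\end{proof}

\subsection{Links}

To prove part (ii), we must recover the group from the complex. In this subsection $\delta(Q)=\pi$. For a face $F$ of $\Delta(Q,\pi)$ and a facet $I\supset F$, put
\[
    W_F=\big\langle\, t_{\rr_I(i)} \;:\; i\in I\setminus F\,\big\rangle.
\]
Since $\lk(F)$ is a sphere, its facets are connected by flips. So $W_F$ does not depend on $I$, by Lemma~\ref{lemm:flip}. We regard $W_F$ as a Coxeter group whose positive roots are those lying in $\Phi_+$.

The next lemma is a variant of the parabolic restriction of Pilaud and Stump~\cite[Section~3]{PS}. We give a proof because $W_F$ is only known to be a reflection subgroup.

\begin{lemm} \label{lemm:restrict}
There are a word $Q_F$ in the simple reflections of $W_F$, indexed by a set of positions of $Q$, and an element $\pi_F\in W_F$, such that $\lk(F)=\Delta(Q_F,\pi_F)$ with the same root functions. If every position of $Q$ is a vertex, then $Q_\varnothing=Q$.
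\end{lemm}

\begin{proof}
After deleting $F$ from $Q$, we may assume that $F=\varnothing$. Let $\Psi$ be the root system of $W_F$, and let $\Psi_+=\Psi\cap\Phi_+$. Starting from $y_0=1$, define elements $y_p\in W$ and a set $P$ of positions as follows.
\begin{itemize}
    \item If $y_{p-1}(\alpha_{q_p})\notin\Psi$, put $y_p=y_{p-1}q_p$.
    \item Otherwise, put $p$ in $P$, set $y_p=y_{p-1}$, and let $\tau_p$ be the reflection in $y_{p-1}(\alpha_{q_p})$.
\end{itemize}
By induction, $y_p^{-1}(\Psi_+)\subset\Phi_+$. So for $p\in P$ the root $y_{p-1}(\alpha_{q_p})$ is positive. It is simple in $\Psi_+$, because $\alpha_{q_p}$ is not a positive combination of other positive roots. Let $Q_F=(\tau_p)_{p\in P}$ and $\pi_F=\pi y_r^{-1}$.

For $p\in P$ we have $y_{p-1}q_p=\tau_py_p$. Hence, for every $X\subset P$ and every $p$,
\begin{equation} \label{eq:factor}
    \prod_{x\leq p,\ x\notin X}q_x=\Big(\prod_{x\leq p,\ x\in P\setminus X}\tau_x\Big)\,y_p.
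\end{equation}
Let $I$ be a facet and $p\in I$. If the elements of $I$ before $p$ lie in $P$, then~\eqref{eq:factor} shows that $y_{p-1}(\alpha_{q_p})$ is in the $W_F$-orbit of $\rr_I(p)\in\Psi$, so $p\in P$. Thus $I\subset P$. By~\eqref{eq:factor} again, $\rr_I$ is the same on $P$ whether it is computed in $Q$ or in $Q_F$, and $Q_F\setminus I$ has product $\pi_F$. This word is reduced, since its roots are positive.

Finally, let $X\subset P$ have $|I|$ elements. By~\eqref{eq:factor}, the word $Q\setminus X$ has product $\pi$ if and only if $Q_F\setminus X$ has product $\pi_F$. So the two complexes have the same facets. If every position is a vertex, then every position is in $P$, so $y_p=1$ and $\tau_p=q_p$ for all $p$.
\end{proof}

For distinct elements $i,j$ of a facet $I$, the link of $I\setminus\{i,j\}$ is a polygon. We write $m_I(i,j)+2$ for its number of vertices.

\begin{lemm} \label{lemm:polygon}
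Let $m=m_I(i,j)$. The roots $\rr_I(i)$ and $\rr_I(j)$ are proportional if and only if $m=1$. If $m\geq3$, then $|\langle\rr_I(i),\rr_I(j)\rangle|=\cos(\pi/m)$.
\end{lemm}

\begin{proof}
The polygon is a triangle exactly when $i$ and $j$ flip to the same position, so the first claim follows from Lemma~\ref{lemm:flip}.

Let $m\geq3$ and $F=I\setminus\{i,j\}$. Then $W_F$ is dihedral, and $Q_F$ has $\ell(\pi_F)+2$ letters. Suppose that two consecutive letters of $Q_F$ are equal. Every edge of the polygon contains one of these two positions, so the polygon has at most four edges, a contradiction. Hence $Q_F$ is an alternating word. It is not reduced and its Demazure product is $\pi_F$, so $\pi_F$ is the longest element. Thus $Q_F$ has the form $c\,w_0(c)$, and $W_F$ has order $2m$. The formula holds for the first two positions of $Q_F$, whose roots are simple. By Lemma~\ref{lemm:flip}, it is preserved by flips.
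\end{proof}

For $m=2$ the two roots need not be orthogonal in general. They are orthogonal for the word $c\,w_0(c)$.

\begin{lemm} \label{lemm:clusterlinks}
Let $Q\equiv c\,w_0(c)$. Then $\lk(F)\simeq\Delta^1(W_F)$ for every face $F$ of $\Delta(Q)$. In particular, the reflections in $\rr_I(i)$ and $\rr_I(j)$ generate a group of order $2m_I(i,j)$.
\end{lemm}

\begin{proof}
The prefix $c$ is a facet whose roots are the simple roots, so $W_\varnothing=W$. Now let $v\in F$.

A rotation replaces $W_F$ by a conjugate. Indeed, if $1\notin I$, it applies $q_1$ to the roots of all elements of $I$. If $1\in I$, it only changes the sign of one of them. So we may assume that $v$ is the first position, with letter $s$. The rotated word is $1$-tight, so by Theorem~\ref{theo:robust} it still has the form $c\,w_0(c)$ up to commutations, with $v$ in the prefix.

We get $W_{\{v\}}=\langle S\setminus\{s\}\rangle$, and $\lk(\{v\})\simeq\Delta^1(W_{\{v\}})$ by Lemma~\ref{lemm:parabolic}. By Lemma~\ref{lemm:restrict} and Theorem~\ref{theo:main}(i), the word $Q_{\{v\}}$ satisfies our hypothesis in the group $W_{\{v\}}$. We conclude by induction on the rank.
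\end{proof}

\subsection{Recovering the group}

\begin{prop} \label{prop:type}
If $\Delta(Q,\pi)\simeq\Delta^1(W')$ with $W'$ irreducible, then $W_\varnothing$ and $W'$ have the same Coxeter graph.
\end{prop}

\begin{proof}
The complex is a sphere, so $\delta(Q)=\pi$. We use induction on the rank $p$ of $W'$. By Lemma~\ref{lemm:restrict}, Theorem~\ref{theo:main}(i), and Lemma~\ref{lemm:clusterlinks}, the induction hypothesis has the following consequence.
\begin{itemize}
    \item[$(\ast)$] Let $F$ be contained in a facet $I$, and suppose that $\lk(F)$ is the cluster complex of an irreducible group of rank less than $p$. If $i,j\in I\setminus F$ and $m_I(i,j)=2$, then $\rr_I(i)\perp\rr_I(j)$.
\end{itemize}

Let $s_1,\dots,s_p$ be the generators of $W'$, numbered along the Coxeter graph if it is a path. Write $\alpha_1,\dots,\alpha_p$ for the simple roots and $m_{ij}$ for the order of $s_is_j$. Put $c=s_1\cdots s_p$, and identify the vertices of $\Delta(Q,\pi)$ with those of $\Delta'=\Delta(c\,w_0(c))$. Let $I=\{1,\dots,p\}$ be the facet given by the prefix $c$, and let $\beta_i$ be the root of $i\in I$ computed in $Q$.

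We have $m_I(i,j)=m_{ij}$ by Lemma~\ref{lemm:parabolic}. The Coxeter graph is a tree, so by Lemma~\ref{lemm:polygon} we can change the signs of some $\beta_i$ to get
\begin{equation} \label{eq:gram}
    \langle\beta_i,\beta_j\rangle=-\cos(\pi/m_{ij})
\end{equation}
for all neighbors $s_i,s_j$. By $(\ast)$ and Lemma~\ref{lemm:parabolic}, equation~\eqref{eq:gram} also holds when $s_i$ and $s_j$ commute and lie in a proper connected subgraph. If~\eqref{eq:gram} holds for all pairs, the $\beta_i$ form a simple system of type $W'$ and we are done. So it remains to treat a path with $p\geq3$, where only $x=\langle\beta_1,\beta_p\rangle$ is unknown.

Flip the vertex $2$ of $I$, to obtain a facet $J=(I\setminus\{2\})\cup\{v\}$. In $\Delta'$ the position $v$ comes after $p$, so the roots of $1,3,4,\dots,p$ in $J$ are
\begin{equation} \label{eq:flipped}
    \alpha_1,\quad s_2(\alpha_3),\quad\alpha_4,\ \dots,\ \alpha_p.
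\end{equation}
In $Q$, the root of $i\neq v$ in $J$ is $\pm\beta_i$ or $\pm t_{\beta_2}(\beta_i)$.

Suppose that $p\geq4$. Consecutive roots in~\eqref{eq:flipped} are not orthogonal, whereas $\alpha_1\perp\alpha_p$. By Lemma~\ref{lemm:clusterlinks}, $\lk(\{v\})$ is the cluster complex of an irreducible group of rank $p-1$, and $m_J(1,p)=2$. By $(\ast)$, the roots of $1$ and $p$ in $J$, computed in $Q$, are orthogonal. Since $t_{\beta_2}$ fixes $\beta_p$, this gives $x=0$.

Suppose that $p=3$. Then $\{m_{12},m_{23}\}=\{3,m\}$ with $m\geq3$. Put $\kappa=\cos(\pi/m)\geq\frac12$. We have $\langle\alpha_1,s_2(\alpha_3)\rangle=-\kappa$, so $m_J(1,3)=m$ by Lemma~\ref{lemm:clusterlinks}. By Lemma~\ref{lemm:polygon}, one of the numbers $x$ and $\langle\beta_1,t_{\beta_2}(\beta_3)\rangle=x-\kappa$ equals $\pm\kappa$. Apart from $x=0$, this leaves three cases.
\begin{itemize}
    \item If $x=2\kappa$, then $x\geq1$ and so $\beta_1=\beta_3$. This contradicts $m_I(1,3)=2$.
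    \item If $x=-\kappa$, then $\|\beta_1+\beta_2+\beta_3\|^2=2-4\kappa$. So $m=3$ and $\beta_1+\beta_2+\beta_3=0$, and $W_\varnothing$ has type $A_2$. Then $Q_\varnothing$ has at most $6$ letters, whereas $\Delta'$ has $9$ vertices. This is a contradiction.
    \item If $x=\kappa$, replace $\beta_3$ by $-t_{\beta_2}(\beta_3)$. The three reflections still generate $W_\varnothing$, and~\eqref{eq:gram} now holds for all pairs. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(ii)]
Again $\delta(Q)=\pi$. Let $I$ and $F$ be the faces of $\Delta(Q,\pi)$ that correspond to the prefixes $c^k$ and $c^{k-1}$ of the word defining $\Delta^k(W')$. In that word, two positions of $I$ with the same letter have the same root. By Lemma~\ref{lemm:polygon}, used in both complexes, their roots computed in $Q$ are proportional. Hence $W_\varnothing=W_F$.

Since $\lk(F)\simeq\Delta^1(W')$, Proposition~\ref{prop:type} applied to $Q\setminus F$ shows that $W_F$ has the Coxeter graph of $W'$. On the other hand, $Q_\varnothing=Q$ by Lemma~\ref{lemm:restrict}. Every element of $S$ occurs in this word, so $W_\varnothing=W$.
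\end{proof}

\section{Automorphism groups}
\label{sec:aut}

In this section $W$ is irreducible, $n\geq2$, and $M=h+2k$. Recall that $h\geq n+1$, so that $M\geq5$.

\subsection{The group $G$}

Split $S$ into two sets $S_0$ and $S_1$ of pairwise commuting generators. For $a\in\ZZ$, put $S_a=S_{a\bmod2}$ and let $c_a$ be a word listing $S_a$. It is classical that $c_ac_{a+1}\cdots c_{a+h-1}$ is a reduced word for $w_0$~\cite[Ch.~V, \S6, Exercise~2]{Bourbaki}. Hence $\psi(S_a)=S_{a+h}$, and for $c=c_0c_1$ we have
\[
    Q:=c^kw_0(c)=c_0c_1\cdots c_{M-1}.
\]

We describe the positions of $Q$ with the repetition quiver, as in~\cite[Section~8]{CLS}. Put
\[
    Z=\{(s,a)\;:\;a\in\ZZ,\ s\in S_a\},\qquad\theta(s,a)=(\psi(s),a+M),\qquad V=Z/\langle\theta\rangle.
\]
The {\it level} $L_a$ is the image of $S_a\times\{a\}$ in $V$. It depends only on $a$ modulo $M$. Identifying $L_a$ with the positions of $c_a$ for $0\leq a<M$, we regard $V$ as the vertex set of $\Delta^k(W)=\Delta(Q)$.

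By rotation, the word read from any $M$ consecutive levels of $Z$ defines this same complex on $V$. The levels may also be read in decreasing order, since $w_0^{-1}=w_0$.

\begin{defi}
Let $\widetilde G$ be the group of all bijections of $Z$ of the form $(s,a)\mapsto(\varphi(s),\varepsilon a+b)$, where $\varphi$ is an automorphism of the Coxeter graph, $\varepsilon=\pm1$, and $b\in\ZZ$. Every such $\varphi$ commutes with $\psi$, so $\langle\theta\rangle$ is a normal subgroup. We put $G=\widetilde G/\langle\theta\rangle$.
\end{defi}

\begin{prop} \label{prop:G}
The group $G$ has order $M\omega$ and acts faithfully on $\Delta^k(W)$.
\end{prop}

\begin{proof}
Each $\varphi$ permutes the reduced words for $w_0$. With the remarks above, this shows that $G$ acts by automorphisms. Given $\varphi$ and $\varepsilon$, the only condition on $b$ is its parity. So $\widetilde G/\langle\theta^2\rangle$ has order $2M\omega$, and $G$ has order $M\omega$.

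An element that acts trivially on $V$ satisfies $\varepsilon a+b\equiv a$ modulo $M$ for all $a$. Then $\varepsilon=1$ and $M$ divides $b$. After multiplying by a power of $\theta$ we have $b=0$, and then $\varphi$ is the identity.
\end{proof}

\subsection{Slices}

In this subsection $k\geq2$, so that $M\geq n+5$.

\begin{defi}
A {\it height function} is a map $f:S\to\ZZ$ whose graph lies in $Z$, and such that $|f(s)-f(t)|=1$ for all neighbors $s,t$. The image $\Sigma_f$ of its graph in $V$ is called a {\it slice}.
\end{defi}

Two values of $f$ differ by at most $n-1$, so a slice has $n$ elements. The following proposition shows that automorphisms permute the slices.

\begin{prop} \label{prop:slice}
An $n$-element set $F\subset V$ is a slice if and only if $F\cup X$ is a face for every $X\subset V$ with $|X|\leq k-1$.
\end{prop}

\begin{proof}
The condition says that $Q\setminus F$ is $(k-1)$-tight. Assume this, and let $\widetilde F$ be the preimage of $F$ in $Z$. By~\eqref{eq:alternate} and periodicity, any two neighbors alternate in $Z\setminus\widetilde F$. So if $(s,a)\in\widetilde F$ and $t$ is a neighbor of $s$, then $(t,a-1)$ or $(t,a+1)$ lies in $\widetilde F$. The Coxeter graph is a tree, so we can build, one vertex at a time, a height function $f$ whose graph lies in $\widetilde F$. Then $\Sigma_f=F$, as both sets have $n$ elements.

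Conversely, let $f$ be a height function. Let $Q_f$ be the word obtained by reading the points $(s,a)\in Z$ with $f(s)\leq a<f(\psi(s))+M$, in order of increasing $a$.
\begin{itemize}
    \item If $f$ takes only two values, then $Q_f$ is read from $M$ consecutive levels.
    \item If $s$ is a local minimum of $f$, the letter $(s,f(s))$ can be commuted to the front of $Q_f$. Rotating then gives $Q_{f'}$ up to commutations, where $f'$ is obtained by adding $2$ to $f(s)$.
\end{itemize}
Every height function arises from a two-valued one by such steps, as one sees by repeatedly lowering a maximum. So $Q_f$ is a $k$-tight word that defines our complex on $V$, and $\Sigma_f$ consists of the first occurrence of each letter in $Q_f$. By Theorem~\ref{theo:robust}, we have $Q_f\equiv d^kw_0(d)$ for a Coxeter word $d$, and $\Sigma_f$ is the first copy of $d$. Deleting it leaves a $(k-1)$-robust word, by Lemma~\ref{lemm:multirobust}.
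\end{proof}

\begin{lemm} \label{lemm:exchange}
Let $v$ be the element $(s,f(s))$ of $\Sigma_f$. There is another slice containing $\Sigma_f\setminus\{v\}$ if and only if $s$ is a local extremum of $f$. This slice is then unique: $v$ is replaced by $(s,f(s)+2)$ for a minimum, and by $(s,f(s)-2)$ for a maximum.
\end{lemm}

\begin{proof}
At a local extremum, the stated replacement gives another slice. Conversely, let $\Sigma_g\neq\Sigma_f$ contain $\Sigma_f\setminus\{v\}$. For all $t\in S$ but one, say for $t\neq u$, the point $(t,g(t))$ lies in some $\theta$-translate of the graph of $f$.

Points of different translates have heights that differ by at least $M-n+1\geq6$. On the other hand, $|g(t)-g(t')|\leq2$ when $t$ and $t'$ are at distance at most $2$ in the Coxeter graph. So these $n-1$ points lie in a single translate, and we may assume that $g=f$ outside $u$. Then $u=s$ and $g(s)\neq f(s)$. It follows that every neighbor of $s$ has height $\frac12(f(s)+g(s))$, which proves the claim.
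\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:aut}]
For $k=1$, the complex is the cluster complex. Its automorphism group has order $(h+2)\omega$, by the case $m=1$ of~\cite[Theorem~1.1]{JV}. So it equals $G$, by Proposition~\ref{prop:G}.

Let $k\geq2$, and let $\sigma$ be an automorphism. By Proposition~\ref{prop:slice} it permutes the slices, so it permutes those in which every element can be exchanged. By Lemma~\ref{lemm:exchange}, these are the slices of two-valued height functions, that is, the sets $B_a=L_a\cup L_{a+1}$. Two distinct such sets meet exactly when they are consecutive modulo $M$, and $B_{a-1}\cap B_a=L_a$. Hence there are $\varepsilon=\pm1$ and $b\in\ZZ$ such that $\sigma(L_a)=L_{\varepsilon a+b}$ for all $a$. Define a permutation $\varphi$ of $S$ by
\[
    \sigma(s,a)=(\varphi(s),\varepsilon a+b)\qquad\text{for }a\in\{0,1\},\ s\in S_a.
\]

Consider the facet $I=L_0\cup\dots\cup L_{2k-1}$, and let $i,j\in B_0$ have distinct letters $s,t$. Deleting $I\setminus B_0$ from $Q$ leaves $c\,w_0(c)$, with $B_0$ as its prefix. So $m_I(i,j)=m_{st}$ by Lemma~\ref{lemm:parabolic}. The same argument, with the levels read in the order $b,b+\varepsilon,b+2\varepsilon,\dots$, gives $m_{\sigma(I)}(\sigma(i),\sigma(j))=m_{\varphi(s)\varphi(t)}$. Thus $\varphi$ is an automorphism of the Coxeter graph, and $(\varphi,\varepsilon,b)$ defines an element of $G$.

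After composing with the inverse of this element, we may assume that $\sigma$ fixes $B_0$ pointwise. Suppose that $\sigma$ fixes $B_a$ pointwise. By Lemma~\ref{lemm:exchange}, the only possible replacement for $(s,a)$ in the slice $B_a$ is $(s,a+2)$. So $\sigma$ fixes $L_{a+2}$, and hence $B_{a+1}$, pointwise. By induction on $a$, the automorphism $\sigma$ is the identity.
\end{proof}

\section{Final remarks}
\label{sec:final}

The hypotheses of Theorem~\ref{theo:main} cannot simply be dropped. For $k=0$, every reduced word for $w_0$ gives the complex $\Delta^0(W)=\{\varnothing\}$. For part (ii), take $W$ of type $A_2$ with generators $s,t$. The complex $\Delta(ssts,w_0)$ is isomorphic to $\Delta^1(A_1)$, and two of its positions are not vertices. In $\Delta(sstt,st)$ every position is a vertex, and the complex is isomorphic to $\Delta^1(A_1\times A_1)$, whose type is reducible. Neither word has the SIN-property.

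In type $A_n$, a $k$-robust word is a sorting network with adjacent comparators that tolerates $k$ faults, in the model of Yao and Yao~\cite{YY} where a faulty comparator does nothing. Theorem~\ref{theo:robust} says that for each $k\geq1$ there are exactly $2^{n-1}$ such networks of minimum size up to commutations, one for each Coxeter element. In the same type, Theorem~\ref{theo:aut} says that for $M\geq2k+3$ the complex of $k$-triangulations of an $M$-gon has no automorphisms other than the $2M$ symmetries of the polygon.

Two questions remain. Our proof of Proposition~\ref{prop:balanced} uses the shape of the finite Coxeter graphs, and a case-free argument would be welcome. Also, we do not know whether Theorem~\ref{theo:main}(ii) holds when $W$ is allowed to be infinite: the rank $3$ step of Proposition~\ref{prop:type} uses that the inner product is positive definite.

\end{document}
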